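\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The extinction moment of a critical branching process in random environment with general offspring distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be the extinction moment of a critical branching process $\{Z_n\}$ in random environment. We find the annealed asymptotics of $\PP(T=n)$ for general offspring distributions. If the associated random walk is non-lattice with finite variance, we give a necessary and sufficient condition for $\PP(T=n)\sim cn^{-3/2}$, and prove that $Z_n$ given $T=n+1$ then has a limit law. We also prove a functional limit theorem given $T=n+1$ and determine exactly when its limit is positive. For asymptotically stable non-lattice walks, the local asymptotics follows from that of $\PP(T>n)$ with no further assumption. We also prove a conjecture of Vatutin and Wachtel on the infinite variance case.
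\end{abstract}

{\small \emph{Key words and phrases.} Branching process, random environment, extinction moment, local limit theorem, coupling, functional limit theorem\newline
\emph{MSC 2020 subject classifications.} Primary 60J80, Secondary 60K37, 60G50, 60F17}

\section{Introduction and main results}

Let $f,f_1,f_2,\ldots$ be i.i.d.\ random probability generating functions with $0<f'(1)<\infty$ a.s. The sequence $\Pi=(f_1,f_2,\ldots)$ is the \emph{random environment}. A \emph{branching process in random environment} (BPRE), in the sense of Smith and Wilkinson \cite{SW}, is an integer-valued sequence $Z_0,Z_1,\ldots$ satisfying
\[
\EE\big[s^{Z_n}\mid \Pi,Z_0,\ldots,Z_{n-1}\big]=f_n(s)^{Z_{n-1}},\qquad 0\le s\le 1 .
\]
We write $\PP_z$ for the annealed law when $Z_0=z$, and $\PP=\PP_1$. Let $\xi$ have generating function $f$ given $f$. Put $X=\log f'(1)$ and $X_n=\log f_n'(1)$. The \emph{associated random walk} is $S_0=0$, $S_n=X_1+\dots+X_n$. Finally, let
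\[
T=\min\{n:Z_n=0\},\qquad T^-=\min\{n:S_n<0\},\qquad \ell_n=\PP(T^->n).
\]

We refer to the following conditions.

\textbf{Assumption A1.} For some increasing sequence $c_n$, the law of $S_n/c_n$ converges to an $\alpha$-stable law, $0<\alpha\le2$, whose mass $\rho$ on $(0,\infty)$ satisfies $0<\rho<1$.

\textbf{Assumption A2.} $\EE X=0$, $\sigma^2=\EE X^2\in(0,\infty)$, and $X$ is non-lattice, that is, not concentrated on any set $a+h\mathbb Z$.

\textbf{Assumption A3.} $\EE(\log^+\zeta(a))^{\alpha+\eta}<\infty$ for some $a\in\mathbb N$ and $\eta>0$, where $\zeta(a)=e^{-2X}\EE[\xi^2;\xi\ge a\mid f]$.

Note that A2 implies A1 with $\alpha=2$, $\rho=1/2$ and $c_n=\sigma\sqrt n$.

The tail of $T$ is well understood. Following Kozlov \cite{Koz} and Geiger and Kersting \cite{GK}, Afanasyev, Geiger, Kersting and Vatutin \cite[Theorem 1.1]{AGKV} proved that under A1 and A3
\begin{equation}\label{global}
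\PP(T>n)\sim\theta\,\ell_n\quad\text{for some }\theta\in(0,\infty).
\end{equation}

To our knowledge, the asymptotics of $\PP(T=n)$ has been found only for fractional-linear $f$, where the quenched probability is explicit. In that case Vatutin and Dyakonova \cite{VD} obtained $\PP(T=n)\sim cn^{-3/2}$ for walks with finite variance. B\"oinghoff, Dyakonova, Kersting and Vatutin \cite{BDKV} proved this relation for fractional-linear $f$ under A2, A3 and the requirement that $f(0)$, $1-f(0)$ and $f''(1)/f'(1)^2$ be bounded away from zero. They also showed that, given $T=n+1$, the variable $Z_n$ has a limit law and $Z_{nt}e^{-S_{nt}}$ converges to a positive process with constant paths.

For $\alpha<2$ and a limit law with two heavy tails, Vatutin and Wachtel \cite{VW10} proved $\PP(T=n)\sim\theta\PP(T^-=n)$ for geometric offspring laws. For general laws satisfying A3 they obtained the corresponding lower bound, and conjectured that the equivalence holds.

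We remove the fractional-linear assumption and find the exact conditions for the results of \cite{BDKV}. Put
\[
\mathcal I=\EE\int_0^1\log\frac{uf'(1)}{1-f(1-u)}\,\frac{du}{u},\qquad
\mathcal J=\EE\Big[\frac{\xi}{f'(1)}(\log^+\xi)^2\Big].
\]

\begin{theorem}\label{T1}
Under A2 the following statements are equivalent:

(i) $\PP(T=n+1)\sim cn^{-3/2}$ for some $c\in(0,\infty)$;

(ii) $\PP(T>n)\sim c'n^{-1/2}$ for some $c'\in(0,\infty)$;

(iii) $\mathcal I<\infty$.

\noindent If they hold, then $\mathcal L(Z_n\mid T=n+1)$ converges weakly to a probability law on $\mathbb N$ with unbounded support, and $n^{3/2}\PP(Z_n=j)$ has a finite limit for every $j\ge1$.
\end{theorem}

For $\mathcal I<\infty$ it is sufficient that $\mathcal J<\infty$, and necessary that $\EE[\xi e^{-X}\log^+\xi]<\infty$. If $f'(1)/(1-f(0))$ is bounded, the latter condition is also sufficient. These facts follow from (\ref{size}) below.

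The passage from the tail to the local probabilities needs no assumption on the offspring laws.

\begin{theorem}\label{T2}
Assume A1, let $X$ be non-lattice and let $0<\gamma<1$. Then
\[
\PP(T=n)\sim\frac{\gamma}{n}\,\PP(T>n)
\]
if and only if $\PP(T>n)$ is regularly varying with index $-\gamma$.
\end{theorem}

\begin{theorem}\label{T3}
Under A1 the limit $\theta=\lim_n\PP(T>n)/\ell_n$ exists in $[0,\infty)$. Suppose that $\theta>0$ and that either $X$ is non-lattice or $\alpha(1-\rho)<1$. Then
\[
\PP(T=n)\sim\theta(1-\rho)\,\ell_n/n .
\]
\end{theorem}

The inequality $\alpha(1-\rho)<1$ means that the limiting stable process has negative jumps. It holds in the setting of \cite{VW10}, where also $\PP(T^-=n)\sim(1-\rho)\ell_n/n$ by \cite{VW09}. Thus (\ref{global}) and Theorem \ref{T3} prove the conjecture of Vatutin and Wachtel, the lattice case included.

\begin{theorem}\label{T4}
Under the conditions of the second part of Theorem \ref{T3} there is a random variable $W\in[0,\infty)$ such that, for every $\delta\in(0,1/2)$,
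\[
\mathcal L\big(Z_{[nt]}e^{-S_{[nt]}},\ t\in[\delta,1-\delta]\ \big|\ T=n+1\big)
\]
converges weakly in $D[\delta,1-\delta]$ to the law of the constant path $W$. Under A3, $W>0$ a.s. Under A2, $W>0$ a.s.\ if $\mathcal J<\infty$, and $W=0$ a.s.\ if $\mathcal J=\infty$.
\end{theorem}

So the conclusions of the two theorems of \cite{BDKV} hold under different conditions: $\mathcal I<\infty$ for the first and $\mathcal J<\infty$ for the second. The second condition is the analogue of the criterion for the derivative martingale of a branching random walk \cite{Chen}.

Two questions are left open. For infinite variance we give no explicit criterion for $\theta>0$. We also do not determine for which lattice walks with $\alpha(1-\rho)=1$ the local asymptotics holds. An example in Section \ref{S3} shows that it can fail there, even for bounded offspring numbers.

The proofs use the dual process of \cite{SW}, written in logarithmic coordinates, together with its dual in the sense of Siegmund \cite{Sie}. In these coordinates every generating function becomes an increasing $1$-Lipschitz map. This allows a multiscale version of Ornstein's coupling \cite{Orn}, which replaces the explicit formulas of the fractional-linear case. Cutting the time interval into pieces to obtain local estimates is standard for conditioned random walks, see \cite{VW09}. The change of measure in Section \ref{S5} is that of \cite{GK,AGKV}.

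\section{Some auxiliary results}

Assumption A1 is in force from now on. The letters $C$ and $c$ denote positive constants that may change from line to line. Integer parts are often omitted.

We first recall some facts about the walk. The sequence $c_n$ is regularly varying with index $1/\alpha$, and $S_{[nt]}/c_n$ converges in the Skorokhod topology to a strictly stable process $S^*$. Put $\Gamma_n=-\min(S_0,\ldots,S_n)$. Let $V$ be the renewal function of the strict descending ladder heights, with $V(0)=1$ and $V=0$ on $[-\infty,0)$. By \cite[(1.5), Lemmas 2.1 and 2.3]{AGKV}, $\ell_n$ is regularly varying with index $\rho-1$, and for $x\ge0$
\begin{gather}
\EE V(x+X)=V(x),\quad \PP(\Gamma_n\le x)\sim V(x)\ell_n,\quad \PP(\Gamma_n\le x)\le CV(x)\ell_n,\label{rw}\\
\mathcal L(S_n/c_n\mid\Gamma_n\le x)\to\mathcal L(\Lambda).\label{mea}
\end{gather}
Here $\Lambda$ is the endpoint of the meander of $S^*$. It has a density \cite{VW09}. By the Markov property it charges every interval of $(0,\infty)$, since $S^*$ killed on leaving $(0,\infty)$ can reach any such interval in any positive time.

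The function $V$ is subadditive and regularly varying with index $\alpha(1-\rho)$, and $V(c_n)\ell_n$ has a positive finite limit \cite[Lemma 2.1]{CC}. Under A2 we have $\ell_n\sim cn^{-1/2}$ and $c(1+x)\le V(x)\le C(1+x)$ for $x\ge0$, and $\Lambda$ has density $\mu(v)=ve^{-v^2/2}1_{\{v>0\}}$.

Now we change coordinates. For $y\ge0$ and $s=1-e^{-y}$ put
\[
\phi(y)=-\log(1-f(s)),\qquad \eps(y)=\phi(y)-y+X=\log\frac{f'(1)(1-s)}{1-f(s)},
\]
and let $\kappa=\phi(0)$. The function $\phi$ is strictly increasing, and by convexity of $f$
\[
\phi'(y)=\frac{f'(s)(1-s)}{1-f(s)}\le1 .
\]
As $y\to\infty$ we have $\phi'(y)\to1$ and $\eps(y)\downarrow0$. Note that $\mathcal I=\EE\int_0^\infty\eps(y)\,dy$.

Define $\phi_n,\eps_n,\kappa_n$ from $f_n$ in the same way, and set
\[
\Phi_{k,n}=\phi_{k+1}\circ\dots\circ\phi_n,\qquad \Phi_n=\Phi_{0,n},\qquad M_n=\Phi_n(0).
\]
Then $e^{-M_n}=\PP(T>n\mid\Pi)$, the sequence $M_n$ is nondecreasing, and
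\begin{equation}\label{lip}
0\le\Phi_n'\le1,\qquad -S_n\le\Phi_n(y)-y\le M_n,\qquad M_n\ge\Gamma_n .
\end{equation}

Under $\PP_z$, let $Y_0$ be the maximum of $z$ independent standard exponential variables, independent of $\Pi$. Put
\[
Y_n=\phi_n^{-1}(Y_{n-1})\ \text{ if }Y_{n-1}>\kappa_n,\qquad Y_n=-\infty\ \text{ otherwise}.
\]
In the second case we say that the chain is killed. Clearly $Y_n\le Y_{n-1}+X_n$, and $\{Y_n>y\}=\{Y_0>\Phi_n(y)\}$ for $y\ge0$. Consequently
\[
\PP_z(Y_n\le y\mid\Pi)=\EE_z\big[(1-e^{-y})^{Z_n}\mid\Pi\big].
\]
In words, given $\Pi$, the variable $Y_n$ is distributed as the maximum of $Z_n$ standard exponential variables, and the killing time of $Y$ is distributed as $T$.

Suppressing $z$, we write
\[
G_n(y)=\PP_z(Y_n>y),\qquad g_n=-G_n',\qquad p_n=G_n(0)=\PP_z(T>n).
\]
Since $\Phi_{k+n}=\Phi_k\circ\Phi_{k,k+n}$,
\begin{equation}\label{semi}
G_{k+n}(y)=\EE G_k(\Phi_n(y)),\qquad g_{k+n}(y)=\EE\big[\Phi_n'(y)\,g_k(\Phi_n(y))\big].
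\end{equation}
Let $h_n(x)=\PP(M_{n-1}<x\le M_n)$ be the probability that the chain started at $x>0$ is killed at step $n$. Then
\begin{equation}\label{Tn}
\PP_z(T=k+n)=\int_0^\infty g_kh_n=\EE\big[G_k(M_{n-1})-G_k(M_n)\big].
\end{equation}

\begin{lemma}\label{Lreg}
With an absolute constant $C$, $\ g_n(y)+|g_n'(y)|\le C\int_y^{y+2}g_n$.
\end{lemma}

\textbf{Proof.} Let $F(s)=\EE_zs^{Z_n}$. The function $e^yg_n(y)=F'(1-e^{-y})$ is nondecreasing, so $g_n(y)\le e\int_y^{y+1}g_n$. Next,
\[
g_n'(y)=-g_n(y)+e^{-2y}F''(1-e^{-y}).
\]
Since $F''$ is nondecreasing, $(e^{-y}-e^{-y-1})F''(1-e^{-y})\le F'(1-e^{-y-1})$. Hence the last term in the display is at most $Cg_n(y+1)$. \hfill$\Box$

The next lemma is the main tool of the paper.

\begin{lemma}\label{Lcoup}
Suppose that the sequence $M_n/c_n$ is tight. There are constants $d$ and $C$ with the following property. For all $n\ge1$ and $0\le y\le y'$ one can construct copies $\Phi$ and $\Phi^*$ of $\Phi_n$ such that
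\[
\PP\big(0\le\Phi(y)-\Phi^*(y')\le d\big)\ge1-C(y'-y+1)/c_n .
\]
\end{lemma}

\textbf{Proof.} \emph{Step 1: one block.} Let $A$ and $B$ be independent copies of $\Phi_m$. We claim that for some $K,\delta,m_0>0$
\begin{equation}\label{spread}
\PP\big(c_m\le B(w)-A(w)\le Kc_m\big)\ge\delta,\qquad m\ge m_0,\ w\ge0 .
\end{equation}
By (\ref{lip}) and tightness there is $K_1$ such that $|A(w)-w|\le K_1c_m$ with probability at least $1/2$. The stable law charges $(-\infty,-K_1-1)$. Hence, for some $K_2$ and all large $m$, the event $\{-S_m\ge(K_1+1)c_m,\ M_m\le K_2c_m\}$ has probability bounded away from zero. On the corresponding event for $B$ we have $(K_1+1)c_m\le B(w)-w\le K_2c_m$. This proves (\ref{spread}).

Put $m(D)=\max\{m:2Kc_m\le D\}$. Choose $d$ so large that $m(D)\ge m_0$ and $4Kc_{m(D)}\ge D$ for all $D>d$.

\emph{Step 2: the coupling.} We move two points, started at $y$ and $y'$, by two sequences of i.i.d.\ copies of $\phi$. The sequences are constructed block by block.

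Suppose that the current positions are $w<w'$, and put $D=w'-w+d$. Draw two independent blocks of $m(D)$ maps, with compositions $A$ and $B$, and let $J=B(w')-A(w')$. Call the pair of blocks \emph{admissible} if
\[
|J|\le D/2,\qquad B(w')-A(w)\ge-d,\qquad A(w')-B(w)\ge-d .
\]
The first point uses the block $A$. The second point uses $B$ if the pair is admissible, and $A$ otherwise. Admissibility is invariant under the exchange of the two blocks, so each point uses a block with the correct law.

Let $D'\ge0$ be the new value of $D$, and put $\chi=|J|1_{\{|J|\le D/2\}}$. Consider the two values of $D'$ obtained before and after exchanging the blocks. We claim that one of them is at most $D-\chi$ and the other is at most $D+\chi$. There are three cases, and in each we use that $A$ and $B$ are $1$-Lipschitz.
\begin{itemize}
\item If $|J|>D/2$, both values are at most $D$.
\item If the pair is admissible, the values are $A(w')-A(w)+d+J\le D+J$ and $B(w')-B(w)+d-J\le D-J$.
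\item If $|J|\le D/2$ and, say, $B(w')-A(w)<-d$, then one value is $A(w')-A(w)+d<-J\le D-\chi$. The other is at most $D$.
\end{itemize}

We stop as soon as $D\le d$, that is, $0\le w-w'\le d$. From then on both points use the same maps, which preserves these inequalities. Let $D_j$ be the value of $D$ after $j$ blocks, replaced by $0$ once we have stopped. By the claim, $(D_j)$ is a nonnegative supermartingale. By (\ref{spread}), $\chi\ge D/(4K)$ with probability at least $\delta$. Strict concavity of the square root then gives $\lambda\in(0,1)$ such that
\begin{equation}\label{sqrt}
\EE\big[D_{j+1}^{1/2}\mid D_0,\ldots,D_j\big]\le\lambda D_j^{1/2}.
\end{equation}

\emph{Step 3: the duration.} Let $\Sigma=\sum_{j:D_j>0}m(D_j)$ be the number of maps used before stopping. Since $\Phi_n$ is distributed as $\phi_n\circ\dots\circ\phi_1$, it remains to prove that $\PP(\Sigma>n)\le CD_0/c_n$.

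The maximal inequality gives $\PP(\sup_jD_j>c_n)\le D_0/c_n$. For $i\ge0$ let $N_i$ be the number of $j$ with $D_j\in(2^{-i-1}c_n,2^{-i}c_n]$. This interval is visited with probability at most $2^{i+1}D_0/c_n$. By (\ref{sqrt}) and the maximal inequality, it is visited $l$ or more steps after the first visit with conditional probability at most $\sqrt2\lambda^l$. Therefore
\[
\PP(N_i>l)\le 2^{i+2}\lambda^lD_0/c_n,\qquad l=0,1,\ldots
\]
By Potter's bounds \cite{BGT}, $m(D)\le Cn2^{-i\alpha/2}$ for $d<D\le2^{-i}c_n$. So there is $b>0$ such that $\Sigma\le n$ whenever $\sup_jD_j\le c_n$ and $N_i\le b2^{i\alpha/4}$ for all $i$. Since $\sum_i2^i\lambda^{b2^{i\alpha/4}}<\infty$, the lemma follows. \hfill$\Box$

For $\eta>0$ put
\[
U_n(\eta)=c_n^{-1}\sum_{k=1}^n\big((M_k-M_{k-1})\wedge\eta c_n\big).
\]

\begin{lemma}\label{Lup}
Suppose that $M_n/c_n$ is tight. The following bounds hold for $n\ge1$, $k\ge0$ and $y\ge0$, with $C$ independent of $z$.

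(a) If $G:[0,\infty)\to[0,1]$ is nonincreasing, then
\[
\EE G(\Phi_n(y))-\EE G(\Phi_n(y+2))\le C/c_n .
\]
Moreover, $g_{k+n}+|g_{k+n}'|\le Cp_k/c_n$.

(b) $\EE U_n(1)^2\le C$ and $\EE[(M_n-M_{n-1})\wedge\eta c_n]\le c_n\EE U_n(\eta)/n$.

(c) $\PP_z(T=k+n)\le C\PP_z(T>k)/n$ and $\int_k^{k+1}h_n\le C/n$.
\end{lemma}

\textbf{Proof.} (a) On the event in Lemma \ref{Lcoup} we have $G(\Phi(y))\le G(\Phi^*(y+2))$. This gives the first bound. For the second, take $G=G_k/p_k$ and use (\ref{semi}) and Lemma \ref{Lreg}.

(b) As $\Phi_j$ is $1$-Lipschitz,
\begin{equation}\label{restart}
M_k-M_{k-1}\le\Phi_{j,k}(0)-\Phi_{j,k-1}(0),\qquad j<k .
\end{equation}
Choose $K$ with $\PP(M_n>Kc_n)\le1/2$ for all $n$. Consider the first index $j$ at which the partial sums of $U_n(1)$ exceed $i(K+1)$. The overshoot is at most $1$. By (\ref{restart}), the remaining terms add up to at most $\Phi_{j,n}(0)/c_n$, which exceeds $K$ with conditional probability at most $1/2$. By induction, $\PP(U_n(1)>i(K+1))\le2^{-i}$, and the first bound follows.

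By (\ref{restart}) with $j=1$, the expectation $\EE[(M_k-M_{k-1})\wedge\eta c_n]$ is nonincreasing in $k$. This gives the second bound.

(c) By (\ref{Tn}), (a) and (b), for $k\in\{n,n+1\}$,
\[
\PP_z(T=k+n)\le Cc_n^{-1}\EE[(M_n-M_{n-1})\wedge c_n]\le C/n .
\]
Thus $\sup_z\PP_z(T=n)\le C/n$, and the first bound follows by the Markov property. For $z=\lceil e^k\rceil$, the density $g_0(x)=ze^{-x}(1-e^{-x})^{z-1}$ is bounded below on $[k,k+1]$ by an absolute constant. Hence $\int_k^{k+1}h_n\le C\PP_z(T=n)\le C/n$. \hfill$\Box$

\section{Probability of extinction at a given moment}\label{S3}

We prove Theorems \ref{T2} and \ref{T3} for an arbitrary fixed initial size $z\ge1$, which we omit from the notation. In Lemmas \ref{Ltight}--\ref{Ltaub} we assume that $p_n$ is regularly varying with index $-\gamma\in(-1,0)$.

\begin{lemma}\label{Ltight}
The laws $\mathcal L(Y_n/c_n\mid Y_n>0)$ and $\mathcal L(M_n/c_n)$ are tight. For every sequence $k=o(n)$,
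\begin{equation}\label{Kolm}
\sup_y|G_{n+k}(y)-G_n(y)|=o(p_n).
\end{equation}
\end{lemma}

\textbf{Proof.} Let $F$ be smooth and nondecreasing, with $F=0$ on $[-\infty,1/2]$ and $F=1$ on $[1,\infty)$. The classical criterion for convergence of triangular arrays \cite[Ch.~XVII]{Fel} shows that
\[
\EE[1\wedge(X/c_N)^2]=O(1/N),\qquad \EE[X/c_N;|X|\le c_N]=O(1/N).
\]
By Taylor's formula, $\sup_x|\EE F(x+X/c_N)-F(x)|\le C/N$. Since $Y_{k+1}\le Y_k+X_{k+1}$, we get
\[
\PP(Y_n>c_N)\le\EE F(Y_n/c_N)\le ze^{-c_N/2}+\frac CN\sum_{k<n}p_k .
\]
By Karamata's theorem the last sum is $O(np_n)$. Taking $N=Ln$ with $L$ large proves the first assertion.

Next, $p_{k+n}\le\PP(Y_k>Kc_k)+p_k\PP(M_n<Kc_k)$. With $k=Ln$ this gives
\[
\liminf_n\PP(M_n<Kc_{Ln})\ge(1+1/L)^{-\gamma}-\limsup_k\PP(Y_k>Kc_k)/p_k .
\]
The right side is close to $1$ for large $L$ and $K$. So $M_n/c_n$ is tight.

Now Lemma \ref{Lup}(a) yields
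\begin{equation}\label{gb}
g_k+|g_k'|\le Cp_n/c_n,\qquad n/2\le k\le2n .
\end{equation}
By (\ref{lip}) and (\ref{semi}), the left side of (\ref{Kolm}) is at most $Cp_n\EE[1\wedge(|S_k|+M_k)/c_n]$, which is $o(p_n)$. \hfill$\Box$

\begin{lemma}\label{Lcomp}
If $X$ is non-lattice, the probability densities $\hat g_n(v)=c_ng_n(c_nv)/p_n$ form a relatively compact subset of $L^1(0,\infty)$.
\end{lemma}

\textbf{Proof.} With $d$ from Lemma \ref{Lcoup}, put
\[
\omega(k,b)=\frac{c_k}{p_k}\sup\big\{|g_k(w)-g_k(w')|:\ w,w'\ge b,\ |w-w'|\le d\big\}.
\]
We first show that
\begin{equation}\label{omega}
\lim_{b\to\infty}\limsup_{k\to\infty}\omega(k,b)=0 .
\end{equation}
Let $U$ be uniform on $[0,\eta]$ and independent of the walk. By Stone's local limit theorem \cite{Sto}, the density of $(S_j+U)/c_j$ converges uniformly, and hence in $L^1$, to the stable density. So the total variation distance between $S_j+U$ and $S_j+U+u$ tends to zero uniformly in $|u|\le d$. As $\eta$ is arbitrary,
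\begin{equation}\label{stone}
\sup_{F}\sup_{|u|\le d}|\EE F(S_j+u)-\EE F(S_j)|\to0,\qquad j\to\infty,
\end{equation}
where $F$ runs over the $1$-Lipschitz functions bounded by $1$.

For fixed $j$ we have $\Phi_j'(w)\to1$ and $\Phi_j(w)-w\to-S_j$ a.s.\ as $w\to\infty$. Extend $g_{k-j}$ to the negative half-line by its value at $0$. By (\ref{semi}) and (\ref{gb}),
\[
\frac{c_k}{p_k}\big|g_k(w)-\EE g_{k-j}(w-S_j)\big|\to0\quad\text{as }w\to\infty,
\]
uniformly in $k\ge2j$. Together with (\ref{gb}) and (\ref{stone}) this proves (\ref{omega}).

Now let $\delta\in(0,1/2)$, $m=[\delta n]$ and
\[
u_n(v)=\frac{c_n}{p_n}\EE g_{n-m}(\Phi_m(c_nv)).
\]
By (\ref{semi}) and (\ref{gb}), $0\le u_n(v)-\hat g_n(v)\le C(1-\EE\Phi_m'(c_nv))$. Integrating and using (\ref{lip}), we obtain
\[
\int_0^K|u_n-\hat g_n|\le C\,\EE\big[K\wedge(M_m+S_m)/c_n\big].
\]
By tightness, the right side tends to zero if first $n\to\infty$ and then $\delta\to0$.

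On the other hand, Lemma \ref{Lcoup} and the inequality $\Phi_m\ge\Gamma_m$ give
\[
|u_n(v)-u_n(v')|\le C\,\frac{c_n|v-v'|+1}{c_m}+C\,\PP(\Gamma_m<b)+C\,\omega(n-m,b).
\]
By (\ref{omega}), for fixed $\delta$ this is at most $C_\delta|v-v'|+o(1)$, uniformly in $v$ and $v'$. Hence every subsequence of $(u_n)$ has a further subsequence that converges uniformly on $[0,K]$. It follows that $(\hat g_n)$ is totally bounded in $L^1(0,K)$ for every $K$. Lemma \ref{Ltight} controls the tails. \hfill$\Box$

For a function $w\ge0$ on $(0,\infty)$ put $\mathcal Pw(x)=\EE[w(Y_1);Y_1>0\mid Y_0=x]$. Then $\mathcal P^mh_1=h_{m+1}$.

\begin{lemma}\label{Ltaub}
Let $X$ be non-lattice, let $0\le w\le h_1$ be measurable, and put $b_n=\int_0^\infty g_nw$. If $\sum_{j\ge n}b_j=(H+o(1))p_n$, then $b_n=(\gamma H+o(1))p_n/n$.
\end{lemma}

\textbf{Proof.} Let $k=o(n)$ and $R=g_{n+k}-g_n$. By (\ref{Kolm}) and Lemma \ref{Lcomp}, the densities $\hat g_{n+k}$ and $\hat g_n$ have the same subsequential limits in $L^1$. Since $c_{n+k}\sim c_n$ and $p_{n+k}\sim p_n$, we get $\|R\|_1=o(p_n)$.

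For $\eta\in(0,1)$ we have $|R(y)|\le\eta^{-1}\int_y^{y+\eta}|R|+\eta\sup_{[y,y+\eta]}|R'|$. By Lemma \ref{Lreg},
\[
\sum_{j\ge0}\sup_{[j,j+1]}|R|\le2\eta^{-1}\|R\|_1+C\eta p_n .
\]
So the left side is $o(p_n)$.

Write $N=n+m$ with $n=[N/2]$. We have $b_{N+k}-b_N=\int R\,\mathcal P^mw$ and $0\le\mathcal P^mw\le h_{m+1}$. Lemma \ref{Lup}(c) now gives
\begin{equation}\label{slow}
b_{N+k}-b_N=o(p_N/N)\quad\text{for every sequence }k=o(N).
\end{equation}

By regular variation, we can choose $k_N\to\infty$ with $k_N/N\to0$ so slowly that
\[
\sum_{N\le j<N+k_N}b_j=(\gamma H+o(1))\,k_Np_N/N .
\]
By (\ref{slow}), the left side equals $k_N(b_N+o(p_N/N))$. \hfill$\Box$

\textbf{Proof of Theorem \ref{T2}.} If $p_n$ is regularly varying with index $-\gamma$, apply Lemma \ref{Ltaub} with $w=h_1$. Then $b_n=\PP(T=n+1)$ and $H=1$. Conversely, the local relation means that $p_{n-1}/p_n=1+(\gamma+o(1))/n$, which implies regular variation with index $-\gamma$. \hfill$\Box$

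We turn to Theorem \ref{T3} and drop the assumption of regular variation.

\begin{lemma}\label{Ltheta}
The numbers $\theta_k=\EE V(Y_k)$ are nonincreasing, with a limit $\theta\in[0,\infty)$, and
\[
\sup_{v\ge0}\big|G_n(vc_n)/\ell_n-\theta\,\PP(\Lambda>v)\big|\to0 .
\]
In particular $p_n/\ell_n\to\theta$.
\end{lemma}

\textbf{Proof.} For $n\ge k$, put $Y_{k,n}=Y_k+S_n-S_k$ if $Y_k+S_j-S_k\ge0$ for all $k\le j\le n$, and $Y_{k,n}=-\infty$ otherwise. Then $Y_n\le Y_{k,n}$. By (\ref{rw}), $V(Y_{k,n})$ is a martingale in $n$ and $V(Y_n)$ is a supermartingale. Also $\theta_0<\infty$. Hence $\theta_k\downarrow\theta$ and
\[
\EE[V(Y_{k,n})-V(Y_n)]\le\theta_k-\theta .
\]
Let $0<\eta<K$. Since $V$ is regularly varying with positive index, $V(x)-V(x-\eta c_n)\ge c/\ell_n$ for $x\in[\eta c_n,Kc_n]$ and large $n$. Therefore
\[
\PP\big(\eta c_n\le Y_{k,n}\le Kc_n,\ Y_n\le Y_{k,n}-\eta c_n\big)\le C_{\eta,K}(\theta_k-\theta)\ell_n .
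\]
For fixed $k$, (\ref{rw}), (\ref{mea}) and dominated convergence give
\[
\PP(Y_{k,n}>vc_n)/\ell_n\to\theta_k\PP(\Lambda>v).
\]
Thus all limit points of $G_n(vc_n)/\ell_n$ lie between
\[
\theta_k\PP(v+\eta<\Lambda\le K)-C_{\eta,K}(\theta_k-\theta)\quad\text{and}\quad\theta_k\PP(\Lambda>v).
\]
Let $k\to\infty$, and then $\eta\to0$ and $K\to\infty$. The convergence is uniform in $v$, because the functions are monotone and the limit is continuous and vanishes at infinity. \hfill$\Box$

\textbf{Proof of Theorem \ref{T3}.} The limit $\theta$ exists by Lemma \ref{Ltheta}. If $\theta>0$, then $p_n$ is regularly varying with index $\rho-1$. The non-lattice case therefore follows from Theorem \ref{T2}.

Let $\alpha(1-\rho)<1$. We first show that
\begin{equation}\label{close}
c_n^{-1}\max_{j\le n}(M_j-\Gamma_j)\to0\quad\text{in probability}.
\end{equation}
Mark by a tilde the quantities built from $f_{n+1},f_{n+2},\ldots$ They are independent of $Y_n$. Suppose that $\tilde\Gamma_n\le Kc_n$ and that $\tilde M_j>\tilde\Gamma_j+2\eta c_n$ for some $j\le n$. Take the first such $j$. By Lemma \ref{Ltheta}, the event
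\[
\tilde\Gamma_j+\eta c_n<Y_n\le\tilde\Gamma_j+2\eta c_n
\]
has conditional probability at least $c\ell_n$, where $c$ depends on $\eta$ and $K$. On this event $Y_{n+j}=-\infty$, while $Y_{n,n+j}\ge\eta c_n$. Doob's inequality for the nonnegative submartingale $V(Y_{n,n+j})-V(Y_{n+j})$, $j\ge0$, gives
\[
c\,\ell_nV(\eta c_n)\,\PP\Big(\max_{j\le n}(M_j-\Gamma_j)>2\eta c_n,\ \Gamma_n\le Kc_n\Big)\le\theta_n-\theta\to0 .
\]
This proves (\ref{close}).

Consequently $M_{[nt]}/c_n$ converges in the Skorokhod topology to $\Gamma^*_t=-\inf_{s\le t}S_s^*$. Hence $U_n(\eta)$ converges in law to
\[
\Gamma_1^*-\sum_{t\le1}(\Gamma^*_t-\Gamma^*_{t-}-\eta)^+ .
\]
The descending ladder height process of $S^*$ is a stable subordinator of index $\alpha(1-\rho)<1$, see \cite[Ch.~VIII]{Ber}. So the range of $\Gamma^*$ has Lebesgue measure zero, and $\Gamma^*$ is the sum of its jumps. The displayed variable therefore tends to zero as $\eta\to0$. By the uniform integrability in Lemma \ref{Lup}(b),
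\begin{equation}\label{nocreep}
\lim_{\eta\to0}\limsup_{n\to\infty}\EE U_n(\eta)=0 .
\end{equation}

Let $N=n+m$ with $n=[N/2]$, and let $k=o(N)$. By (\ref{Kolm}) and (\ref{gb}), the function $G_{n+k}-G_n$ is uniformly $o(p_n)$ and has Lipschitz constant at most $Cp_n/c_n$. By (\ref{Tn}) and Lemma \ref{Lup}(b), for every $\eta>0$ and all large $N$,
\begin{align*}
|\PP(T=N+k)-\PP(T=N)|&\le\frac{Cp_n}{c_n}\EE\big[(M_m-M_{m-1})\wedge\eta c_m\big]\\
&\le\frac{Cp_N}{N}\,\EE U_m(\eta).
\end{align*}
By (\ref{nocreep}), relation (\ref{slow}) holds for $b_N=\PP(T=N+1)$. The last step in the proof of Lemma \ref{Ltaub} completes the argument. \hfill$\Box$

\medskip
\textbf{A lattice example.} Let $r$ be a large integer and $z=1$. Let $f(s)$ equal $s^{r^2}$ or $1-r^{-3}+r^{-3}s^r$, each with probability $1/2$. Then $X=\pm a$ with $a=2\log r$. Assumptions A1 and A3 hold, so $\theta>0$. We show that $n^{3/2}\PP(T=n)$ does not converge. The constants below do not depend on $r$.

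Put $\tau=\min\{j\ge1:S_j\le0\}$. We have $\kappa=3a/2$ when $X=-a$. So if $Y_0\le a/2$, the chain is killed by time $\tau$. Hence $\PP(T>\tau\mid\Pi)\le1/r$. Applying (\ref{rw}) to the simple random walk, we also get
\[
\PP(T>n)\le\PP(\tau>n)+\PP(Y_0>a/2,\ \Gamma_n\le Y_0)\le(1+C/r)\,\PP(\tau>n).
\]
Let $N_l$ be the number of $i<\tau$ with $S_i=la$. On $\{\tau>1\}$, the second moment bound (see \cite{Agr}) gives
\[
\frac1{\PP(T\ge\tau\mid\Pi)}\le e^{-S_{\tau-1}}+\sum_{i=0}^{\tau-2}f_{i+1}''(1)e^{-2X_{i+1}-S_i}\le1+\sum_{l\ge1}N_lr^{-l/2}.
\]
By the ballot theorem, $\PP(S_i=la,\tau>i)=(l/i)\PP(S_i=la)$. These probabilities are at most $Cli^{-3/2}$, and their sum over $i$ is $1$. Treating $i\le n/2$ and $i>n/2$ separately, we find $\EE[N_l\mid\tau>n]\le Cl$.

Therefore $\PP(T=\tau\mid\tau>n)\ge1-Cr^{-1/2}$. Since $\tau$ is even on $\{\tau>1\}$, for large $r$ we obtain $\PP(T\text{ is even}\mid T>n)\ge3/4$ for all $n\ge1$. A relation $\PP(T=n)\sim cn^{-3/2}$ would force this probability to tend to $1/2$.

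\section{Discrete limit distribution}

In this section A2 holds and $z=1$. We begin by relating $\eps$ to the moments of $\xi$. Let $\hat\xi$ be the size-biased offspring number, so that $\PP(\hat\xi=j\mid f)=je^{-X}\PP(\xi=j\mid f)$. With $u=e^{-y}$,
\[
e^{-\eps(y)}=\EE\Big[\frac{1-(1-u)^{\hat\xi}}{u\hat\xi}\,\Big|\,f\Big],\qquad \frac1{1+ju}\le\frac{1-(1-u)^j}{ju}\le1\wedge\frac1{ju}.
\]
Using Jensen's inequality for the second line, we obtain
\begin{equation}\label{size}
\begin{gathered}
\tfrac12\PP(\hat\xi\ge2e^y\mid f)\le1-e^{-\eps(y)}\le\EE[1\wedge\hat\xi e^{-y}\mid f],\\
\eps(y)\le\EE[\log(1+\hat\xi e^{-y})\mid f].
\end{gathered}
\end{equation}
Integration in $y$ proves the statements following Theorem \ref{T1}. (If $\eps(0)$ is bounded, then $\eps\le C(1-e^{-\eps})$.) It also shows that
\begin{equation}\label{Jcond}
\mathcal J<\infty\iff\int_0^\infty(1+y)\,\EE[1\wedge\eps(y)]\,dy<\infty .
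\end{equation}

Since $\eps(y)\ge\eps(0)-y$, we have $\EE\eps(0)^2\le2\mathcal I$. Thus $\mathcal I<\infty$ implies that $\eps(0)$ and $\kappa=\eps(0)-X$ are square integrable.

\begin{lemma}\label{Lcrit}
$\theta>0$ if and only if $\mathcal I<\infty$. In this case
\begin{equation}\label{dM}
\int_0^\infty h_n=\EE[M_n-M_{n-1}]\le Cn^{-1/2}.
\end{equation}
\end{lemma}

\textbf{Proof.} Suppose for the moment that $\EE\kappa<\infty$. Let $\nu$ be the finite measure on $(0,\infty)$ with $\nu((y,\infty))=\EE\eps(y)$. Then $\mathcal I=\int y\,\nu(dy)$. We have $M_{n+1}=M'-X_1+\eps_1(M')$, where $M'=\Phi_{1,n+1}(0)$ is a copy of $M_n$ independent of $f_1$. Hence
\begin{equation}\label{flux}
\EE[M_{n+1}-M_n]=\int\PP(M_n<y)\,\nu(dy).
\end{equation}

Let $\mathcal I<\infty$. Sum (\ref{flux}) and use $M_n\ge\Gamma_n$ and (\ref{rw}). For every $b>0$ this gives
\[
c\sqrt n\le\EE M_n\le\EE\eps(0)\sum_{k<n}\PP(M_k\le b)+C\sqrt n\int_b^\infty(1+y)\,\nu(dy).
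\]
For large $b$, the last term is at most $c\sqrt n/2$. Since $p_k=\EE e^{-M_k}\ge e^{-b}\PP(M_k\le b)$, we get $\liminf_n n^{-1/2}\sum_{k<n}p_k>0$. Hence $\theta>0$.

Conversely, let $\theta>0$. By Lemma \ref{Ltight}, $M_n/\sqrt n$ is tight. For $k\le n$ we have $M_n\ge\Phi_{k-1}(\kappa_k)\ge\kappa_k-S_{k-1}$. So $\max_{k\le n}\kappa_k/\sqrt n$ is tight, which implies $\PP(\kappa>y)\le Cy^{-2}$. As $M_n-M_{n-1}\le\kappa_n$, Lemma \ref{Lup}(b) gives
\[
\EE[M_n-M_{n-1}]\le\EE[(M_n-M_{n-1})\wedge c_n]+\EE(\kappa-c_n)^+\le Cn^{-1/2}.
\]
This is (\ref{dM}).

Next, by the Markov property at time $k$,
\[
p_{k+n}\le p_k\PP(M_n<c_k)+\EE\big[\PP(\Gamma_n\le x)|_{x=Y_k};\ Y_k>c_k\big].
\]
Divide by $\ell_n$ and let $n\to\infty$. We obtain
\[
p_k\liminf_n\frac{\PP(M_n<c_k)}{\ell_n}\ge\theta-\theta_k+\EE[V(Y_k);Y_k\le c_k].
\]
The last expectation is at least $V(c_k/2)\PP(c_k/2<Y_k\le c_k)$, which is bounded away from zero for large $k$ by Lemma \ref{Ltheta}. Since $p_k\le C/c_k$, it follows that
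\[
\liminf_n\sqrt n\,\PP(M_n<y)\ge cy\quad\text{for all large }y .
\]
By (\ref{dM}), (\ref{flux}) and Fatou's lemma, $\int y\,\nu(dy)<\infty$. \hfill$\Box$

For $0\le w\le h_1$ put $\mathcal G_w=\sum_{m\ge0}\mathcal P^mw$. Then $0\le\mathcal G_w\le\sum_mh_m\le1$. Also put $\mu_t(y)=t^{-1}\mu(y/t)$.

\begin{lemma}\label{Lgreen}
Let $\mathcal I<\infty$. The function $q(y)=\EE[\phi'(y)\phi(y)]-y$ is integrable on $(0,\infty)$, and
\[
\lim_{t\to\infty}\int_0^\infty\mu_t\,\mathcal G_w=H(w):=\frac2{\sigma^2}\Big(\int_0^\infty yw(y)\,dy+\int_0^\infty q\,\mathcal G_w\Big)<\infty .
\]
\end{lemma}

\textbf{Proof.} The substitution $x=\phi(y)$ shows that
\[
\int_0^\infty\psi\,\mathcal Pw=\int_0^\infty w\,\mathcal P^*\psi,\qquad\text{where }\mathcal P^*\psi(y)=\EE[\phi'(y)\psi(\phi(y))].
\]
For $x\in\mathbb R$ put $\psi_t(x)=\int_0^x\exp\{-(v^+)^2/2t^2\}\,dv$. Then $0\le\psi_t'\le1$ and $\psi_t''=-\mu_t$. The function $\psi_t$ is bounded on $(0,\infty)$, and $\psi_t(x)\to x$ as $t\to\infty$. For $y>0$ write
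\[
\psi_t(y)-\mathcal P^*\psi_t(y)=\big[\psi_t(y)-\EE\psi_t(y-X)\big]+\EE\big[\psi_t(y-X)-\phi'(y)\psi_t(\phi(y))\big].
\]

By Taylor's formula, the first bracket equals $\EE[X^2\int_0^1(1-r)\mu_t(y-rX)\,dr]$. Its $L^1$ distance from $\sigma^2\mu_t/2$ tends to zero, since translations are continuous in $L^1$.

The variable under the second expectation is bounded in absolute value by
\[
\eps(y)+(1-\phi'(y))\phi(y)\le\eps(y)+|\eps'(y)|(y+\kappa).
\]
The expected integral of this bound is $2\mathcal I+\EE[\kappa\,\eps(0)]<\infty$. By dominated convergence, $q$ is integrable and the second term converges to $-q$ in $L^1$. Thus
\begin{equation}\label{L1}
\big\|\psi_t-\mathcal P^*\psi_t-\tfrac12\sigma^2\mu_t+q\big\|_1\to0 .
\end{equation}

A telescoping sum gives
\[
\int_0^\infty(\psi_t-\mathcal P^*\psi_t)\sum_{m<N}\mathcal P^mw=\int_0^\infty\psi_tw-\int_0^\infty\psi_t\,\mathcal P^Nw .
\]
By (\ref{dM}), the last integral vanishes as $N\to\infty$. Hence $\int(\psi_t-\mathcal P^*\psi_t)\mathcal G_w=\int\psi_tw$. Let $t\to\infty$, and use (\ref{L1}) and $\int yw(y)\,dy\le\EE\kappa^2/2<\infty$. \hfill$\Box$

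\textbf{Proof of Theorem \ref{T1}.} Statement (i) implies (ii) by summation. Statement (ii) says that $\theta>0$. So it implies (i) by Theorem \ref{T3}, and it is equivalent to (iii) by Lemma \ref{Lcrit}.

Assume these statements. For $s\in[0,1]$ put $\kappa(s)=-\log(1-sf(0))$ and $w_s(y)=\PP(\kappa(s)\ge y)$. Then $w_s\le w_1=h_1$, and
\begin{align*}
b_n(s):=\EE[s^{Z_n};T=n+1]&=\EE\big[(sf_{n+1}(0))^{Z_n};Z_n>0\big]\\
&=\EE[G_n(0)-G_n(\kappa(s))]=\int_0^\infty g_nw_s .
\end{align*}
By Lemmas \ref{Lcomp} and \ref{Ltheta}, $\hat g_n\to\mu$ in $L^1$. Lemma \ref{Lgreen} then gives
\[
\sum_{j\ge n}b_j(s)=\int_0^\infty g_n\,\mathcal G_{w_s}=(H(w_s)+o(1))\,p_n .
\]
In particular $H(w_1)=1$. By Lemma \ref{Ltaub},
\[
\EE[s^{Z_n}\mid T=n+1]=b_n(s)/b_n(1)\to H(w_s).
\]

As $s\uparrow1$, we have $w_s\uparrow w_1$ almost everywhere. Since $\int\mathcal Pw\le\int w$, also $\mathcal G_{w_s}\uparrow\mathcal G_{w_1}$ almost everywhere. By dominated convergence, $H(w_s)\to1$. So $s\mapsto H(w_s)$ is the generating function of a proper law on $\mathbb N$, which is the required limit.

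Finally, $\PP(Z_n=j,T=n+1)=\PP(Z_n=j)\,\EE f(0)^j$, and $\EE f(0)^j>0$ because $\PP(X<0)>0$. Hence $\pi_j=\lim_nn^{3/2}\PP(Z_n=j)$ exists, and it is positive exactly on the support of the limit law. Since $\PP(X>0)>0$, for each $j$ there is $j'>j$ with $\PP_j(Z_1=j')>0$. As $\pi_{j'}\ge\pi_j\PP_j(Z_1=j')$, the support is unbounded. \hfill$\Box$

\section{Functional limit theorem}\label{S5}

Let $W_k=Z_ke^{-S_k}$, and let $\mathcal F_k$ be generated by $f_1,\ldots,f_k$ and $Z_0,\ldots,Z_k$. For $x\ge0$ define a probability measure $\PP_x^+$ by
\[
\PP_x^+(\mathcal A)=\frac1{V(x)}\EE\big[V(x+S_n);\ \mathcal A,\ \Gamma_n\le x\big],\qquad\mathcal A\in\mathcal F_n .
\]
It changes only the law of the environment. So $(W_k)$ is still a nonnegative martingale given $\Pi$, and it converges $\PP_x^+$-a.s.

For all $x\ge0$ and $\eta>0$ there is $C$ such that, for large $n$,
\begin{equation}\label{dom}
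\PP(\mathcal A,\ \Gamma_n\le x)\le\ell_n\big(C\,\PP_x^+(\mathcal A)+\eta\big),\qquad\mathcal A\in\mathcal F_n .
\end{equation}
Indeed, by (\ref{rw}) and (\ref{mea}), the event $\{\Gamma_n\le x,\ S_n\le\beta c_n\}$ has probability at most $\eta\ell_n$ if $\beta$ is small. On $\{S_n>\beta c_n\}$ we have $V(x+S_n)\ge c/\ell_n$.

\textbf{Proof of Theorem \ref{T4}.} \emph{Step 1: convergence.} Let $\theta(z)\ge\theta(1)>0$ be the constant of Lemma \ref{Ltheta} for $Z_0=z$, and put $\theta(0)=0$. Fix $k$. On $\mathcal F_k$, the measures $\PP(\,\cdot\mid T>n)$ and $\PP(\,\cdot\mid T=n+1)$ have densities
\[
\frac{\PP_{Z_k}(T>n-k)}{\PP(T>n)}\qquad\text{and}\qquad\frac{\PP_{Z_k}(T=n+1-k)}{\PP(T=n+1)} .
\]
By Theorem \ref{T3}, which was proved for every $z$, both converge to $\theta(Z_k)/\theta(1)$. By (\ref{rw}) and Lemma \ref{Lup}(c), both are bounded for large $n$ by $C\,\EE_{Z_k}V(Y_0)$. This bound has mean $C\theta_k<\infty$. Hence the two conditional laws converge on $\mathcal F_k$, in total variation, to the same law $\PP^*$.

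Next, by (\ref{rw}),
\[
\PP(T>n,\ \Gamma_n>x)\le\EE[e^{-\Gamma_n};\Gamma_n>x]\le C\ell_n\int_x^\infty e^{-y}V(y)\,dy .
\]
Combining this with (\ref{dom}) and the $\PP_x^+$-a.s.\ convergence of $W_k$, we get for every $\eta>0$
\begin{equation}\label{osc}
\lim_{k\to\infty}\limsup_{n\to\infty}\PP\Big(\max_{k\le j\le n}|W_j-W_k|>\eta\ \Big|\ T>n\Big)=0 .
\end{equation}
Thus the laws of $W_k$ under $\PP^*$ form a Cauchy sequence in the Prokhorov metric. They converge to the law of a finite variable $W$, and $\mathcal L(W_n\mid T>n)\to\mathcal L(W)$.

Let $N=[(1-\delta)n]$. By Lemma \ref{Lup}(c) and the Markov property,
\[
\PP(\mathcal A\mid T=n+1)\le C_\delta\,\PP(\mathcal A\mid T>N),\qquad\mathcal A\in\mathcal F_N .
\]
So (\ref{osc}) also holds given $T=n+1$, with the maximum taken over $k\le j\le N$. This proves the functional convergence.

Under A3, the weak limit of $\mathcal L(W_n\mid T>n)$ is concentrated on $(0,\infty)$ by \cite[Theorem 1.3]{AGKV}. Hence $W>0$ a.s.

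Assume A2 for the rest of the proof. On $\{Y_n>0\}$ put
\[
\Delta_n=Y_0+S_n-Y_n=\sum_{k=1}^n\eps_k(Y_k).
\]
Given $Y_n>0$, the variable $Y_0$ is tight, because $\PP(Y_n>0\mid Y_0)\le CV(Y_0)\ell_n$. The maximum of $j$ standard exponential variables, minus $\log j$, is tight uniformly in $j\ge1$. Therefore $W>0$ a.s.\ if $\Delta_n$ is tight given $Y_n>0$. Likewise, $W=0$ a.s.\ if $\Delta_n\to\infty$ in conditional probability.

\emph{Step 2: the case $\mathcal J<\infty$.} We claim that
\begin{equation}\label{green}
\sup_{x\ge0}\sum_{k\ge0}g_k(x)<\infty .
\end{equation}
Since $V(Y_k)$ is a supermartingale, the chain visits $(x,x+2]$ with probability at most $C/(1+x)$. Start it at a point $w$ of this interval. By Lemma \ref{Lup}(a) with $G=1_{[0,w)}$, it is in the interval after $k$ steps with probability at most $C/\sqrt k$. For a suitable constant $K$, it is killed within $K(1+x)^2$ steps with probability at least $1/2$. Hence the expected number of visits starting from $w$ is at most $C(1+x)$. It follows that $\sum_k\PP(x<Y_k\le x+2)\le C$, and Lemma \ref{Lreg} gives (\ref{green}).

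Put
\begin{align*}
a_k&=\EE\big[V(Y_k)(1\wedge\eps_k(Y_k));Y_k>0\big]\\
&=\int_0^\infty V(y)\,\EE\big[g_{k-1}(\phi(y))\phi'(y)(1\wedge\eps(y))\big]\,dy .
\end{align*}
By (\ref{Jcond}) and (\ref{green}), $\sum_ka_k<\infty$. The supermartingale property and (\ref{rw}) give, for $j<n$ and $\beta,b>0$,
\begin{align*}
\PP(\Delta_n-\Delta_j\ge1,\ Y_n>\beta c_n)&\le V(\beta c_n)^{-1}\sum_{k>j}a_k,\\
\PP(\Delta_j>b,\ Y_n>0)&\le C\ell_{n-j}\,\EE[V(Y_j);\Delta_j>b].
\end{align*}
Choose first $\beta$ small, using Lemma \ref{Ltheta}, then $j$ large, and then $b$ large. This shows that $\Delta_n$ is tight given $Y_n>0$.

\emph{Step 3: the case $\mathcal J=\infty$.} On $\{Y_0\le x,\ Y_n>0\}$ we have $\Gamma_n\le x$ and $\Delta_n\ge\sum_{k\le n}\eps_k(x+S_k)$. By (\ref{dom}) it suffices to show that, for every $x\ge0$,
\begin{equation}\label{div}
\sum_{k\ge1}1\wedge\eps_k(x+S_k)=\infty\qquad\PP_x^+\text{-a.s.}
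\end{equation}
Put $e_i=\EE[1\wedge\eps(2^{i+2});|X|\le2^{i-1}]$. By (\ref{Jcond}) and $\EE X^2<\infty$, we have $\sum_i4^ie_i=\infty$.

Suppose that $x+S_{k-1}=y\in[2^i,2^{i+1})$. Since $V(y/2)\ge V(y)/2$, the conditional $\PP_x^+$-expectation of the $k$th term in (\ref{div}) is at least $e_i/2$. Let $N_i$ be the time that $x+S$ spends in $[2^i,2^{i+1})$. By the conditional Borel--Cantelli lemma, it is enough to prove that $\sum_ie_iN_i=\infty$ a.s.

We use an argument of Jeulin \cite{Jeu}. By \cite[Theorem 1.1]{CC}, under $\PP_x^+$ the process $S_{[nt]}/c_n$ converges weakly to a three-dimensional Bessel process started at $0$. This process a.s.\ spends positive time in $(1,2)$. Hence
\[
\lim_{\eta\to0}\limsup_{i\to\infty}\PP_x^+(N_i<\eta4^i)=0 .
\]
Suppose that $\mathcal B=\{\sum_ie_iN_i\le K\}$ has positive probability for some $K$. Then $\EE_x^+[N_i;\mathcal B]\ge c4^i$ for all large $i$. So $K\ge\sum_ie_i\,\EE_x^+[N_i;\mathcal B]=\infty$, a contradiction. This proves (\ref{div}) and the theorem. \hfill$\Box$

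\end{document}
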